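\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\A}{{\mathcal A}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\Tor}{\operatorname{Tor}}

\begin{document}
\title[The shift property for deformations of Weyl arrangements]
{The Shift Property for Deformations of Weyl Arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Enlarging the arrangement $\alpha=-k,\ldots,k+j$ of a root system by one hyperplane at each end shifts its characteristic polynomial by the Coxeter number. Yoshinaga asked whether this shift, and a related duality, hold for the logarithmic modules. We show that both hold for graded Betti numbers, in every type, for all large $k$. The proof makes $k$ a complex parameter. For arrangements between two consecutive Catalan arrangements it gives isomorphisms, with no exceptions. We also settle the linear resolution conjecture of Abe, Faenzi and Vall\`es: it is true in type $A$ and false in every other simply laced type.
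\end{abstract}

\maketitle

\section{Introduction}

Let $\Phi$ be an irreducible crystallographic root system of rank $\ell$, viewed as a set of linear forms on a Euclidean space $V$. We write $\Phi^+$ for its positive roots, $W$ for its Weyl group and $h$ for its Coxeter number. A \textit{deformation} of the Weyl arrangement will mean a finite set of hyperplanes $\alpha=r$, with $\alpha\in\Phi^+$ and $r\in\Z$. The basic examples are
\[ \A^{[a,b]}:\quad \alpha=a,a+1,\ldots,b \ \ \textrm{for} \ \ \alpha\in\Phi^+. \]
They include the \textit{extended Shi arrangement} $\sS^b=\A^{[1-b,b]}$ and the \textit{extended Catalan arrangement} $\A^{[-b,b]}$.

Shi \cite{Sh} proved that $\sS^1$ has $(h+1)^\ell$ regions. Athanasiadis and Linusson \cite{AL} gave a bijective proof in type $A$. It also covers the arrangements $\sS_{n,G}$, in which $x_i-x_j=1$ is kept only for the edges of a graph $G$, and the arrangements $\sS^b$, for which $h+1$ becomes $bh+1$. The last fact is an instance of a general rule. For $j,k\geq0$ the characteristic polynomials satisfy
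\begin{equation}
\begin{aligned}
\chi(\A^{[-k-1,k+j+1]},q)&=\chi(\A^{[-k,k+j]},q-h),\\
\chi(\A^{[-k,k+j]},h(2k+j+1)-q)&=(-1)^\ell\chi(\A^{[-k,k+j]},q).
\end{aligned}
\label{chi}
\end{equation}
See \cite{PS,Ath2} for the classical types and \cite{Y4} for the general case.

\vspace{0.1 in}
The characteristic polynomial is determined by finer algebraic invariants \cite{ST}. Let $S=\C[V][z]$. The \textit{logarithmic module} of a deformation $\A$ is
\[ D(\A)=\{\theta\in S\otimes V \ | \ \alpha-rz \ \textrm{divides} \ \alpha(\theta) \ \textrm{for each hyperplane} \ \alpha=r \ \textrm{of} \ \A\}, \]
graded by polynomial degree. It consists of the logarithmic derivations of the cone over $\A$ which kill $z$. The module $D^p(\A)\subseteq S\otimes\Lambda^pV$ is defined in the same way, using contraction with $\alpha$. We write $M^*$ for the $S$-dual of a graded module $M$ and set $M(d)_i=M_{d+i}$. The following result was conjectured by Edelman and Reiner.

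\begin{theorem}
{\rm (Yoshinaga \cite{Y2})}
The module $D(\sS^b)$ is free, with a basis in degree $bh$. The module $D(\A^{[-b,b]})$ is free, with a basis in degrees $bh+e_i$, where $1=e_1,\ldots,e_\ell$ are the exponents of $W$.
\label{free}
\end{theorem}

This explains (\ref{chi}) for $j\leq1$. For $j\geq2$ and $\ell\geq2$ the modules are not free, and Yoshinaga \cite{Y3} asked whether (\ref{chi}) still comes from a shift and a duality of modules. Abe, Faenzi and Vall\`es \cite{AFV} found the minimal free resolutions in type $A_2$. They conjectured that for simply laced $\Phi$ the resolution of $D(\A^{[-k,k+j]})$ is \textit{linear}, of length $\min(\ell-1,j-1)$. Linear means that the $i$th free module is generated in degree $e+i$, for a fixed $e$. Abe and Faenzi \cite{AF} obtained the length for $j=2$, the resolution for $j=2$ in type $A_3$, and the resolutions in type $B_2$. In the last case the shifted modules share their Betti numbers but need not be isomorphic. Betti numbers are therefore the natural level at which to pose Yoshinaga's question.

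Our objective is to treat all root systems at once.

\begin{theorem}
Fix $\Phi$, $j\geq0$ and $p$. There is a $k_0$ such that the modules
\[ D^p(\A^{[-k,k+j]})(phk) \quad\textrm{and}\quad D^p(\A^{[-k,k+j]})^*(-ph(k+j+1)), \]
for all $k\geq k_0$, have the same graded Betti numbers. They are fibers of a single flat family over the affine line.
\label{shift}
\end{theorem}

The proof gives no bound for $k_0$, so it leaves finitely many values of $k$ undecided for each $\Phi$ and $j$. Our other two results have no such exceptions. For any subset $\Sigma\subseteq\Phi$ and $b\geq1$, let $\A_b(\Sigma)$ consist of $\A^{[1-b,b-1]}$ and the hyperplanes $\gamma=b$ for $\gamma\in\Sigma$. These are all the arrangements between two consecutive Catalan arrangements. The $\sS_{n,G}$ are among them, with $b=1$. Let $\tau_c$ denote the substitution $z\mapsto cz$.

\begin{theorem}
For all $\Sigma\subseteq\Phi$, $b\geq1$ and $p$, there are isomorphisms of graded $S$-modules
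\begin{align*}
D^p(\A_b(\Sigma))(phb)&\cong\tau_b\big(D^p(\A_1(\Sigma))\big)(ph),\\
D^p(\A_b(\Sigma))^*&\cong D^p(\A_b(\Phi\setminus\Sigma))(2phb).
\end{align*}
\label{band}
\end{theorem}

In particular, freeness of $\A_b(\Sigma)$ does not depend on $b$ and is preserved by complementing $\Sigma$. In type $A$ the first fact was conjectured by Athanasiadis \cite{Ath3} and proved in \cite{ANN,Abe}. For $\Sigma\subseteq\Phi^+$ the second is due to Abe and Terao \cite{AT2}.

\begin{theorem}
Let $\Phi$ be simply laced and $k\geq0$.

{\rm (a)} In type $A_\ell$, for every $j\geq1$, the module $D(\A^{[-k,k+j]})$ is generated in degree $(\ell+1)k+\ell j+1$ and has a linear resolution with Betti numbers
\[ \beta_i=\binom{j-1}{i}\binom{\ell+j-1-i}{j}, \qquad 0\leq i\leq\min(\ell-1,j-1). \]

{\rm (b)} In types $D_\ell$ $(\ell\geq4)$, $E_6$, $E_7$ and $E_8$, let $c\geq2$ be a coefficient of the highest root and let $j=h-c$. Then $D(\A^{[-k,k+j]})$ is not generated in a single degree.
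\label{linear}
\end{theorem}

This paper is organized as follows: Section 2 constructs the flat family and proves a more general form of Theorem \ref{shift}. Section 3 proves Theorems \ref{band} and \ref{linear}. Section 4 contains some remarks and open problems.

\section{The interpolation}

The idea is to write every module in a basis of $D(\sS^b)$. We will see that in these coordinates the integer $b$ enters only through rational functions.

\vspace{0.1 in}
We first allow negative multiplicities. Let $K$ be the fraction field of $S$, and let $\mu:\Phi^+\times\Z\to\{-1,0,1\}$ have finite support. Let $\pi_\alpha$ be the orthogonal projection of $V$ onto the line normal to $\alpha=0$. For a height one prime $\p$ of $S$, put
\[ D(\mu)_\p=\big(1-\pi_\alpha+(\alpha-rz)^{\mu(\alpha,r)}\pi_\alpha\big)(S_\p\otimes V) \]
if $\p=(\alpha-rz)$, and $D(\mu)_\p=S_\p\otimes V$ for all other $\p$. Let $D^p(\mu)\subseteq K\otimes\Lambda^pV$ be the intersection of the modules $\Lambda^pD(\mu)_\p$, and let $D(\mu)=D^1(\mu)$. These modules are reflexive. If $\mu$ is the indicator function of $\A$, then $D^p(\mu)=D^p(\A)$. The inner product identifies $D^p(\mu)^*$ with $D^p(-\mu)$.

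An \textit{alcove} $C$ is a region of the infinite arrangement of all hyperplanes $\alpha=r$. Let $c_\alpha(C)$ be the integer part of $\alpha$ on $C$, and let $C_0$ be the alcove with all $c_\alpha=0$. For $b\in\Z$ define
\[ \mu_{b,C}(\alpha,r)=[\,r-b\leq c_\alpha(C)\,]-[\,r+b\leq c_\alpha(C)\,], \]
where a bracket is $1$ if its content is true and $0$ otherwise. Note that $\mu_{-b,C}=-\mu_{b,C}$. For $b\geq1$ this is the indicator function of the arrangement $\sS^b_C$ formed by the $b$ nearest hyperplanes on either side of $C$, in each direction. We have $\sS^b_{C_0}=\sS^b$ and $g\sS^b_C=\sS^b_{gC}$ for every $g$ in the affine Weyl group. Thus Theorem \ref{free} applies to each $\sS^b_C$.

\smallskip
We now choose bases. Fix $b\geq1$. Let $U$ be the space of $\theta\in\C[V]\otimes V$ of degree $bh$ such that $\alpha^{2b}$ divides $\alpha(\theta)$ for all $\alpha\in\Phi^+$. By \cite{Te,Y1} there is an isomorphism of $W$-modules $\iota:V\to U$.

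Setting $z=0$ maps the degree $bh$ part of $D(\sS^b_C)$ to $U$. This map is injective, since an element of its kernel, divided by $z$, lies in $D(\sS^b_C)$ and has degree $bh-1$. It is therefore bijective. Define $M_C\in S\otimes\operatorname{End}V$ by letting $M_Cv$ be the element which maps to $\iota(v)$. Then
\[ D(\sS^b_C)=M_C(S\otimes V), \]
and $\det M_C$ is a constant multiple of the product of the forms $\alpha-rz$ defining $\sS^b_C$.

For a parameter $\kappa$, let
\[ R_{\alpha,r}(\kappa)=1-\pi_\alpha+\frac{\alpha-(r+\kappa)z}{\alpha-(r-\kappa)z}\,\pi_\alpha. \]
This is the familiar rational $R$-matrix of the degenerate affine Hecke algebra \cite{Ch}, acting on $V$. The next lemma is close to the description by Abe and Terao \cite{AT1} of the action of simple reflections on a basis of $D(\sS^b)$. A different connection between these modules and Cherednik algebras appears in \cite{AEFY}.

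\begin{lemma}
Let $C$ and $C'$ be adjacent alcoves, with $\alpha<r$ on $C$ and $\alpha>r$ on $C'$. Then $M_{C'}=M_CR_{\alpha,r}(b)$.
\label{wall}
\end{lemma}

\begin{proof}
Put $f_\pm=\alpha-(r\pm b)z$ and $R=M_C^{-1}M_{C'}$. One obtains $\sS^b_{C'}$ from $\sS^b_C$ by adding the hyperplane of $f_+$ and removing that of $f_-$. Hence $f_-D(\sS^b_{C'})\subseteq D(\sS^b_C)$, and the entries of $f_-R$ are linear forms. Since $R=1$ at $z=0$, we have $R=1+zN/f_-$ for a constant matrix $N$.

At the prime $(f_-)$, the module $D(\sS^b_C)$ has colength one in $D(\sS^b_{C'})$. So $N$ has rank one. From $\det R=f_+/f_-$ we get $\operatorname{tr}N=-2b$. Therefore
\[ R=1-\pi+\frac{f_+}{f_-}\,\pi \]
for an idempotent $\pi$ of rank one. It remains to show that $\pi=\pi_\alpha$.

Let $s$ be the reflection in $\alpha=r$, acting linearly on the points $u=(x,z)$, and let $\bar s=1-2\pi_\alpha$ be its linear part. The equivariance of $\iota$ gives
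\begin{equation}
M_{C'}(u)=\bar s\,M_C(su)\,\bar s.
\label{equiv}
\end{equation}
It follows that $\bar sR(su)\bar s=R(u)^{-1}$. Since $f_\pm(su)=-f_\mp(u)$, this says that $\pi$ commutes with $\pi_\alpha$. Thus either $\pi=\pi_\alpha$, or $\pi-\pi_\alpha$ has rank two.

Now restrict to $\alpha=rz$. This hyperplane belongs to $\sS^b_C$, so there $\bar sM_C=M_C$, and $M_C$ has generic rank $\ell-1$. Also $R=1-2\pi$ there. Equation (\ref{equiv}) becomes $M_C(1-2\pi)=M_C(1-2\pi_\alpha)$. Hence $\pi-\pi_\alpha$ has rank at most one.
\end{proof}

For each alcove $C$ choose a path of adjacent alcoves from $C_0$ to $C$. Let $G_C(\kappa)$ be the product, from left to right, of the matrices $R_{\alpha,r}(\kappa)^{\pm1}$ for the walls crossed. The sign is $+$ when $\alpha$ increases. For $b\geq1$ write $M_b$ for $M_{C_0}$, and let $M_{-b}$ be its inverse transpose. Then $M_b$ is homogeneous of degree $bh$ for either sign of $b$, and
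\begin{equation}
D(\mu_{b,C})=M_b\,G_C(b)\,(S\otimes V) \ \ \textrm{for all integers} \ b\neq0.
\label{key}
\end{equation}
For $b>0$ this is Lemma \ref{wall}. For $b<0$ it follows by duality, since $R_{\alpha,r}(\kappa)$ is symmetric with inverse $R_{\alpha,r}(-\kappa)$.

\begin{definition}
Let $O=\Phi^+\times\Z_{\leq0}$. A \textit{pattern} is a pair $(P,Q)$ of subsets of $\Phi^+\times\Z$, each differing from $O$ by a finite set. For $b\in\Z$ put
\[ \mu_b(\alpha,r)=[\,(\alpha,r-b)\in P\,]-[\,(\alpha,r+b)\in Q\,]. \]
\end{definition}

For large $b$, the function $\mu_b$ is the indicator function of an arrangement $\A_b(P,Q)$. It is obtained from $\sS^b$ by a fixed set of additions and deletions near the two ends. The function $-\mu_{-b}$ is the indicator function of $\A_b(Q,P)$.

\begin{theorem}[Main Theorem]
Fix a pattern and an integer $p$. There is a finitely generated graded $S[\kappa]$-module, flat over $\C[\kappa]$, whose fiber at $\kappa=b$ is isomorphic to $D^p(\mu_b)(phb)$ for all but finitely many $b\in\Z$. Consequently, for all large $b$, the modules
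\[ D^p(\A_b(P,Q))(phb) \quad\textrm{and}\quad D^p(\A_b(Q,P))^*(-phb) \]
have the same graded Betti numbers, and these do not depend on $b$.
\label{main}
\end{theorem}

\begin{proof}
For each $(\alpha,i)$ at which $P$ differs from $O$, consider the form $f=\alpha-(i+\kappa)z$. Choose an alcove $C_f$ such that $i\leq c_\alpha(C_f)$ if and only if $(\alpha,i)\in P$. Do the same for $Q$, with the forms $\alpha-(i-\kappa)z$. Call these finitely many forms \textit{special}, and put $G_f=\Lambda^pG_{C_f}(\kappa)$.

Let $|b|$ be large. At the hyperplane given by a special form $f$ with $\kappa=b$, the functions $\mu_b$ and $\mu_{b,C_f}$ agree. At every other hyperplane, $\mu_b$ agrees with $\mu_{b,C_0}$. By (\ref{key}),
\[ D^p(\mu_b)=(\Lambda^pM_b)\,L(b), \]
where $L(c)$ is defined as follows for $c\in\C$. Set $\kappa=c$. Then $L(c)$ is the set of $\theta\in K\otimes\Lambda^pV$ such that $G_f^{-1}\theta$ is regular along $f=0$ for each special $f$, and $\theta$ is regular along every other prime divisor. Hence $D^p(\mu_b)(phb)\cong L(b)$.

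It remains to put the $L(c)$ in a family. Let $T=S[\kappa]$, with $\deg\kappa=0$. Let $\mathcal F$ consist of the special forms and all forms $\alpha-(r\pm\kappa)z$ which occur in the factors of the $G_{C_f}$. Put $G_f=1$ for the nonspecial $f\in\mathcal F$. Let $F$ be the product of the forms in $\mathcal F$, and choose $e\geq1$ so that all the matrices $F^eG_f^{\pm1}$ have entries in $T$. Consider the homogeneous map
\[ \varphi:T\otimes\Lambda^pV\longrightarrow\bigoplus_{f\in\mathcal F}(T/f^{2e})\otimes\Lambda^pV, \qquad \eta\mapsto(F^eG_f^{-1}\eta)_f, \]
and let $\varphi_c$ be its specialization at $\kappa=c$. For all but finitely many $c$, the forms in $\mathcal F$ stay pairwise nonproportional. In that case $L(c)=F^{-e}\ker\varphi_c$.

The source and target of $\varphi$ are free over $\C[\kappa]$, so its kernel and image are flat. The cokernel has finitely many associated primes. Hence $\kappa-c$ is a nonzerodivisor on it for all but finitely many $c$, and then
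\[ \ker\varphi_c=\ker\varphi\,/\,(\kappa-c)\ker\varphi. \]
Thus $F^{-e}\ker\varphi$ is the required family.

Finally, take a finite graded free resolution of this family over $T$. By flatness it specializes to a free resolution of each fiber. The Betti numbers of a fiber are therefore determined by the ranks at $\kappa=c$ of finitely many matrices over $\C[\kappa]$. These ranks are constant outside a finite set.
\end{proof}

To deduce Theorem \ref{shift}, take $P=\Phi^+\times\Z_{\leq j-1}$ and $Q=O$. Then $\mu_{k+1}$ is the indicator function of $\A^{[-k,k+j]}$, and $\mu_{-k-j}=-\mu_{k+1}$. So the arrangement and its dual appear in the same family, at $\kappa=k+1$ and $\kappa=-k-j$. Shifting all degrees by $-ph$ gives the statement.

\section{Refinements}

We now turn to the results which hold for every value of the parameter.

\vspace{0.1 in}
\textit{Arrangements between consecutive Catalan arrangements.} For $w\in W$ we have $\sS^b_{wC_0}=\A_b(w\Phi^+)$. Choose the path from $C_0$ to $wC_0$ so that it crosses only hyperplanes through the origin, and write $G_w=\Lambda^pG_{wC_0}$. The matrices $R_{\alpha,0}(\kappa)$ involve $\kappa$ and $z$ only through $\kappa z$. Hence
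\begin{equation}
G_w(\kappa)=\tau_\kappa G_w(1).
\label{scale}
\end{equation}

\begin{proof}[Proof of Theorem \ref{band}]
For each $\gamma\in\Phi$ choose $w_\gamma\in W$ such that $\gamma\in w_\gamma\Phi^+$ if and only if $\gamma\in\Sigma$. The modules of $\A_b(\Sigma)$ and $\A_b(w_\gamma\Phi^+)$ agree at the prime $(\gamma-bz)$. At any height one prime not of this form, the modules of $\A_b(\Sigma)$ and $\sS^b$ agree. By (\ref{key}), for every $b\geq1$,
\[ D^p(\A_b(\Sigma))=(\Lambda^pM_b)\,L_b. \]
Here $L_b$ consists of the $\theta$ such that $G_{w_\gamma}(b)^{-1}\theta$ is regular along $\gamma=bz$ for all $\gamma$, and $\theta$ is regular along all other prime divisors. By (\ref{scale}) we have $L_b=\tau_bL_1$. This is the first isomorphism.

Dually, $D^p(\A_b(\Sigma))^*=(\Lambda^pM_{-b})L'$, where $L'$ is defined by the matrices $G_{w_\gamma}(-b)$ along $\gamma=bz$. By (\ref{scale}), the module $\tau_{-1}L'$ is defined by the matrices $G_{w_\gamma}(b)$ along $-\gamma=bz$. Now $-\gamma\in w_\gamma\Phi^+$ if and only if $\gamma\notin\Sigma$. Therefore
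\[ (\Lambda^pM_b)\,\tau_{-1}L'=D^p\big(\A_b(-(\Phi\setminus\Sigma))\big). \]
Applying $\tau_{-1}$ gives $L'\cong D^p(\A_b(\Phi\setminus\Sigma))(phb)$, and the second isomorphism follows.
\end{proof}

\vspace{0.1 in}
\textit{Linear resolutions in type $A$.} Put $n=\ell+1$ and $b=k+j$. Adjoining a variable does not change Betti numbers, so we may take $S=\C[x_1,\ldots,x_n,z]$. Then $D=D(\A^{[-k,b]})$ consists of the $\theta\in S^n/S(1,\ldots,1)$ such that $x_l-x_m-iz$ divides $\theta_l-\theta_m$ for $l<m$ and $-k\leq i\leq b$.

We produce elements of $D$ by discrete integration, as Suyama and Yoshinaga \cite{SY} did for the Shi and Catalan arrangements. For $G\in S[t]$ let $\Delta G=(G(t+z)-G(t))/z$. This operator is $S$-linear and surjective, with kernel $S$. So there is a well defined map
\[ \psi:S[t]\longrightarrow S^n/S(1,\ldots,1), \qquad \psi(\Delta G)=(G(x_1),\ldots,G(x_n)). \]

Let $r\in\{j-1,j\}$. A \textit{chain of height $r$} is a sequence of integers $\lambda$ with $r=\lambda_0\geq\lambda_1\geq\cdots\geq\lambda_n=0$. Let $I_r$ be the ideal of $S[t]$ generated by the polynomials
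\[ g_\lambda=\prod_{l=1}^n\ \prod_{s=-\lambda_l}^{b-\lambda_{l-1}-1}(t-x_l-sz), \]
for all chains of height $r$. The $l$th inner product has $d_l(\lambda)=b-\lambda_{l-1}+\lambda_l$ factors, so $g_\lambda$ has degree $nb-r$.

Order the chains by increasing sum, breaking ties arbitrarily. Let $\operatorname{Des}\lambda$ be the set of $l\geq2$ with $\lambda_{l-1}>\lambda_l$, and put
\[ J_\lambda=\big(\,t-x_l-(b-\lambda_{l-1})z \ \big| \ l\in\operatorname{Des}\lambda\,\big). \]
A bar will denote the image of an ideal when $z$ is set to zero.

\begin{lemma}
Adding the generators $g_\lambda$ in order gives a filtration of $I_r$ with quotients $S[t]/J_\lambda$, generated in degree $nb-r$. Moreover $I_r/zI_r=\bar I_r$, and
\begin{equation}
\bar I_r=\bigcap_{\emptyset\neq B\subseteq\{1,\ldots,n\}}(\,t-x_l \ | \ l\in B\,)^{|B|b-r}.
\label{dec}
\end{equation}
\label{quot}
\end{lemma}

\begin{proof}
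Let $l\in\operatorname{Des}\lambda$. Lowering $\lambda_{l-1}$ by one gives an earlier chain, whose generator divides $(t-x_l-(b-\lambda_{l-1})z)\,g_\lambda$. So $J_\lambda$ annihilates $g_\lambda$ modulo the earlier generators.

Conversely, let $\nu$ be an earlier chain, and let $l$ be largest with $\nu_{l-1}<\lambda_{l-1}$. Then $\lambda_l\leq\nu_l<\lambda_{l-1}$, so $l\in\operatorname{Des}\lambda$. The corresponding generator of $J_\lambda$ divides $g_\nu$. Since $J_\lambda$ is prime and contains no factor of $g_\lambda$, it is the whole annihilator.

At $z=0$ the $g_\lambda$ become the monomials $\prod_l(t-x_l)^{d_l(\lambda)}$ in the variables $t-x_l$. With $\nu$ and $l$ as above we have $d_l(\nu)>d_l(\lambda)$. Hence the corresponding annihilators for $\bar I_r$ are the ideals $\bar J_\lambda$. It follows that $I_r/zI_r$ and $\bar I_r$ have the same Hilbert series, so the surjection between them is bijective.

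Finally, a monomial with exponents $d_l$ lies in $\bar I_r$ if and only if $\sum_l\max(b-d_l,0)\leq r$. This is (\ref{dec}).
\end{proof}

\begin{lemma}
The sequence
\[ 0\longrightarrow I_{j-1}\stackrel{\Delta}{\longrightarrow}I_j(-1)\stackrel{\psi}{\longrightarrow}D\longrightarrow0 \]
is an exact sequence of graded $S$-modules.
\label{exact}
\end{lemma}

\begin{proof}
We first check that the maps are defined. Let $g=\Delta G$ be a multiple of $g_\lambda$, with $\lambda$ of height $j$, and let $l<m$. On $x_l-x_m=iz$ with $0\leq i\leq b$ we have
\[ G(x_l)-G(x_m)=z\sum_{s=0}^{i-1}g(x_m+sz). \]
The term $s$ vanishes if $s<b-\lambda_{m-1}$, because of the $m$th inner product. Otherwise $i-s\leq\lambda_{m-1}\leq\lambda_l$, and it vanishes because of the $l$th. On $x_m-x_l=iz$ with $0<i\leq k$, the terms are $g(x_l+sz)$ with $0\leq s<k\leq b-\lambda_{l-1}$, and they vanish too. So $\psi(I_j)\subseteq D$.

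For $\lambda$ of height $j-1$, let $\lambda^{(l)}$ be obtained by raising $\lambda_0,\ldots,\lambda_{l-1}$ by one. Shifting the inner products one at a time gives
\[ \Delta g_\lambda=\sum_{l=1}^n d_l(\lambda)\,g_{\lambda^{(l)}}. \]
Also $g_{\lambda^{(1)}}$ divides $g_\lambda$. Thus $\Delta I_{j-1}\subseteq I_j$, by the product rule. Every element of $I_{j-1}$ vanishes at $t=x_1,\ldots,x_n$. So $\Delta$ is injective on $I_{j-1}$ and $\psi\Delta I_{j-1}=0$. Put $E=I_j/\Delta I_{j-1}$.

\smallskip
\textit{The map $E/zE\to D/zD$ is injective.} At $z=0$ the operator $\Delta$ is $d/dt$. If $g\in\bar I_j$ maps to zero, then it has an antiderivative $G$ with $G(x_l)=0$ for all $l$. For $l\in B$, the ideal of $B$ in (\ref{dec}) is generated by $t-x_l$ and the $x_m-x_l$ with $m\in B$. Integration from $x_l$ to $t$ raises the order along this ideal by one. Hence $G\in\bar I_{j-1}$, and Lemma \ref{quot} gives the claim.

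\smallskip
\textit{The map $E\to D$ is surjective at $z=1$.} Let $\theta\in D$ and set $z=1$. In the space with coordinates $(x,t)$ consider the affine subspaces
\[ \begin{array}{ll}
\{t=x_l+s\} & \textrm{for} \ \ 0\leq s\leq k,\\
\{x_l-x_m=i,\ t=x_m+s\} & \textrm{for} \ \ l<m \ \ \textrm{and} \ \ 0\leq s\leq i\leq b.
\end{array} \]
Assign to each of them the function $\theta_l$. On a subspace of the second kind this equals $\theta_m$.

These functions agree on intersections. Indeed, on a nonempty intersection of two subspaces, each index $l$ involved has a constant integer value $y_l=x_l-t$. A subspace of the first kind has $-k\leq y_l\leq0$. One of the second kind has $y_l\geq0\geq y_m$ and $y_l-y_m\leq b$. It suffices to find an index from each subspace such that the two are equal, or are $l<m$ with $-k\leq y_l-y_m\leq b$. Assume that the subspaces share no index.
\begin{itemize}
\item If both are of the first kind, their two indices will do.
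\item Suppose they have indices $a$ and $(l,m)$. If $a<m$, use $a,m$. If $a>m$, use $l,a$ when $y_a\geq y_m$, and $m,a$ otherwise.
\item Suppose they have indices $(l,m)$ and $(l',m')$, with $l<l'$. Use $l,l'$ when $y_l\geq y_{l'}$, and $l,m'$ otherwise.
\end{itemize}

At any point, the subspaces through it are coordinate subspaces for the local coordinates $t-x_l-\textrm{const}$. Compatible regular functions on coordinate subspaces glue to a regular function on their reduced union. Hence there is a polynomial $G(x,t)$ extending all the assigned functions. It satisfies $G(x_l)=\theta_l$, and $g=\Delta G$ vanishes on the subspaces
\begin{equation}
\begin{array}{ll}
\{t=x_l+s\} & \textrm{for} \ \ 0\leq s<k,\\
\{x_l-x_m=i,\ t=x_m+s\} & \textrm{for} \ \ l<m \ \ \textrm{and} \ \ 0\leq s<i\leq b.
\end{array}
\label{zero}
\end{equation}

At $z=1$ the ideal $I_j$ is radical, since it is locally generated by squarefree monomials in the same coordinates. To prove that $g\in I_j$, it thus suffices to show that the subspaces (\ref{zero}) cover the zeros of $I_j$.

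Take a zero of $I_j$ which lies on no subspace of the first kind in (\ref{zero}). For $1\leq l<n$, let $\lambda_l$ be the largest $a\in\{1,\ldots,j\}$ such that $t=x_m+b-a$ for some $m>l$. Let $\lambda_l=0$ if there is no such $a$. This defines a chain of height $j$, and some factor $t-x_l-s$ of $g_\lambda$ vanishes at the point. The range $0\leq s<k$ has been excluded. The range $s\geq k$ is empty for $l=1$, and for $l\geq2$ it contradicts the choice of $\lambda_{l-1}$. So $-\lambda_l\leq s<0$, and $t=x_m+b-\lambda_l$ for some $m>l$. Then $i=x_l-x_m=b-\lambda_l-s$ satisfies $b-\lambda_l<i\leq b$. The point therefore lies on a subspace of the second kind in (\ref{zero}).

\smallskip
We can now conclude. Since $D$ has no $z$-torsion, the first claim shows that the kernel $N$ of $E\to D$ satisfies $N=zN$. As $N$ is graded and bounded below, it is zero. The first claim then shows that $z$ is a nonzerodivisor on the cokernel. By the second claim, every element of the cokernel is killed by a power of $z$. So the cokernel is zero too.
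\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}(a)]
Let $e=nb-j+1=(\ell+1)k+\ell j+1$. Let $I$ be either $I_{j-1}$ or $I_j(-1)$, with height $r$. We write $\Tor_i$ for $\Tor_i^S(-,\C)$.

By Lemma \ref{quot}, the module $I$ has a filtration which starts with $S[t](-e)$. For $c\geq1$ there are $\binom{\ell}{c}\binom{r}{c}$ chains with $|\operatorname{Des}\lambda|=c$. Each of them contributes, as an $S$-module, a quotient of $S(-e)$ by $c-1$ independent linear forms.

Hence $\Tor_iI$ lies in degree $e+i$ for $i\geq1$, and $\Tor_0I$ has dimension at most one in each degree above $e$. That dimension is exactly one, since setting $x=z=0$ maps $I$ onto a nonzero ideal of $\C[t]$ generated in degree $e$. It follows that all connecting maps of the filtration vanish, and
\[ \dim(\Tor_iI)_{e+i}=[\,i=0\,]+\sum_{c\geq1}\binom{\ell}{c}\binom{r}{c}\binom{c-1}{i}. \]

At $x=z=0$ the map $\Delta$ is $d/dt$, so it is bijective on $\Tor_0$ in degrees above $e$. By Lemma \ref{exact}, the module $D$ is generated in degree $e$. Therefore $\Tor_{i+1}D$ lies in degrees at least $e+i+1$, and the connecting maps $\Tor_{i+1}D\to\Tor_iI_{j-1}$ vanish. Thus $\Tor_iD$ lies in degree $e+i$ and has dimension
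\[ \sum_{c\geq1}\binom{\ell}{c}\binom{j-1}{c-1}\binom{c-1}{i}=\binom{j-1}{i}\binom{\ell+j-1-i}{j}, \]
by Vandermonde's identity.
\end{proof}

\vspace{0.1 in}
\textit{Types $D$ and $E$.} Here a translate of a Catalan arrangement supplies a derivation of unexpectedly low degree.

\begin{proof}[Proof of Theorem \ref{linear}(b)]
Let $\alpha$ be a simple root with coefficient $c$ in the highest root. Put $b=k+j$ and $\A=\A^{[-k,b]}$. Let $v\in V$ be the point at which $\alpha$ is $0$ and the other simple roots are $1$. For every positive root $\beta\neq\alpha$ we have
\[ 1\leq\beta(v)\leq h-1-c=j-1. \]
Hence the translate of $\A^{[1-b,b-1]}$ by $v$ contains every hyperplane of $\A$ except $\alpha=b$. By Theorem \ref{free}, the module of this translate has a nonzero element of degree $h(b-1)+1$. Multiplying it by $\alpha-bz$ gives a nonzero element of $D(\A)$ of degree $h(b-1)+2$.

On the other hand, let $H$ be the hyperplane $\alpha=-(k+1)z$, and let $\theta\in D(\A)$. The restriction of $\alpha(\theta)$ to $H$ is divisible by $z^{2k+j+1}$. There are $h-2$ positive roots $\beta$ such that $\alpha+\beta$ is a root, since $4h-6$ roots are not orthogonal to $\alpha$ \cite[VI.1.11]{Bo}. For each such $\beta$ and $1\leq i\leq b$, both $\beta(\theta)$ and $(\alpha+\beta)(\theta)$ vanish on $H\cap\{\beta=iz\}$. So $\alpha(\theta)$ vanishes there as well.

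The forms $\beta-iz$ and $z$ are pairwise nonproportional on $H$. Thus if $\alpha(\theta)|_H\neq0$, then $\theta$ has degree at least
\[ 2k+j+1+(h-2)b=h(b-1)+c+1>h(b-1)+2. \]
Some element of $D(\A)$ has $\alpha(\theta)|_H\neq0$, namely the product of the defining forms of $\A$ times a vector on which $\alpha$ is nonzero. So some minimal homogeneous generator has this property, while another has degree at most $h(b-1)+2$.
\end{proof}

\noindent
\textbf{Example.} In type $D_4$, the module $D(\A^{[-k,k+4]})$ has a generator of degree at most $6k+20$ and another of degree at least $6k+21$.

\section{Remarks and open problems}

1. The formula of Solomon and Terao \cite{ST} can be written as
\[ \chi(\A,q)=(-1)^\ell\lim_{u\to1}\,(1-u)\sum_p\operatorname{Hilb}(D^p(\A),u)\,\big(q(u-1)-1\big)^p, \]
where the expression under the limit is a polynomial in $u$ and $q$. Raising the degrees in each $D^p$ by $ph$ replaces $q$ by $q-h$ in the limit. So Theorem \ref{shift} recovers the first identity in (\ref{chi}) for large $k$. Theorem \ref{band} gives
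\[ \chi(\A_b(\Sigma),q)=\chi(\A_1(\Sigma),q-h(b-1)) \]
for all $b\geq1$ and all $\Sigma$. In particular, the region counts of all the extended versions of $\sS_{n,G}$ are read off from $\chi(\sS_{n,G},q)$.

\vspace{0.1 in}
2. For general patterns, Theorem \ref{main} does have exceptions. In type $A_2$, add to $\sS^b$ the line $\alpha=b+2$, where $\alpha$ is simple. It meets the other lines in $3b+2$ points if $b\geq2$, but in only $4$ points if $b=1$. So even the characteristic polynomial fails to shift between $b=1$ and $b=2$.

We know of no exception for the arrangements $\A^{[-k,k+j]}$. Theorem \ref{linear}(a) shows that the shift of $D$ has none in type $A$. Can one always take $k_0=0$ in Theorem \ref{shift}?

\vspace{0.1 in}
3. Theorem \ref{shift} attaches a stable Betti table to each pair $(\Phi,j)$. It can be computed from the map $\varphi$ of Section 2 over the field $\C(\kappa)$, without knowing any basis for a Shi arrangement. Theorem \ref{linear}(b) suggests that this table depends on the coefficients of the highest root. It would be interesting to describe it combinatorially, at least in types $B$, $C$ and $D$.

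\begin{thebibliography}{99}

\bibitem{Abe}
\textsc{T.~Abe},
On the conjecture of Athanasiadis related to freeness of a family of hyperplane arrangements,
\textit{Math.\ Res.\ Lett.} {\bf 19} (2012).

\bibitem{AEFY}
\textsc{T.~Abe, N.~Enomoto, M.~Feigin and M.~Yoshinaga},
Free reflection multiarrangements and quasi-invariants,
Preprint, 2021.

\bibitem{AF}
\textsc{T.~Abe and D.~Faenzi},
On the projective dimension of some deformations of Weyl arrangements,
Preprint.

\bibitem{AFV}
\textsc{T.~Abe, D.~Faenzi and J.~Vall\`es},
Logarithmic bundles of deformed Weyl arrangements of type $A_2$,
\textit{Bull.\ Soc.\ Math.\ France} {\bf 144} (2016).

\bibitem{ANN}
\textsc{T.~Abe, K.~Nuida and Y.~Numata},
Signed-eliminable graphs and free multiplicities on the braid arrangement,
\textit{J.\ London Math.\ Soc.} {\bf 80} (2009).

\bibitem{AT1}
\textsc{T.~Abe and H.~Terao},
Simple-root bases for Shi arrangements,
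\textit{J.\ Algebra} {\bf 422} (2015).

\bibitem{AT2}
\textsc{T.~Abe and H.~Terao},
Free filtrations of affine Weyl arrangements and the ideal-Shi arrangements,
\textit{J.\ Alg.\ Combin.} {\bf 43} (2016).

\bibitem{Ath2}
\textsc{C.~A.~Athanasiadis},
Extended Linial hyperplane arrangements for root systems and a conjecture of Postnikov and Stanley,
\textit{J.\ Alg.\ Combin.} {\bf 10} (1999).

\bibitem{Ath3}
\textsc{C.~A.~Athanasiadis},
Deformations of Coxeter hyperplane arrangements and their characteristic polynomials,
in \textit{Arrangements -- Tokyo 1998}, Adv.\ Stud.\ Pure Math. {\bf 27} (2000).

\bibitem{AL}
\textsc{C.~A.~Athanasiadis and S.~Linusson},
A simple bijection for the regions of the Shi arrangement of hyperplanes,
\textit{Discrete Math.} {\bf 204} (1999).

\bibitem{Bo}
\textsc{N.~Bourbaki},
\textit{Groupes et alg\`ebres de Lie, Chapitres IV--VI},
Hermann, Paris, 1968.

\bibitem{Ch}
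\textsc{I.~Cherednik},
A unification of Knizhnik--Zamolodchikov and Dunkl operators via affine Hecke algebras,
\textit{Invent.\ Math.} {\bf 106} (1991).

\bibitem{PS}
\textsc{A.~Postnikov and R.~Stanley},
Deformations of Coxeter hyperplane arrangements,
\textit{J.\ Combin.\ Theory Ser.\ A} {\bf 91} (2000).

\bibitem{Sh}
\textsc{J.-Y.~Shi},
Sign types corresponding to an affine Weyl group,
\textit{J.\ London Math.\ Soc.} {\bf 35} (1987).

\bibitem{ST}
\textsc{L.~Solomon and H.~Terao},
A formula for the characteristic polynomial of an arrangement,
\textit{Advances in Math.} {\bf 64} (1987).

\bibitem{SY}
\textsc{D.~Suyama and M.~Yoshinaga},
The primitive derivation and discrete integrals,
\textit{SIGMA} {\bf 17} (2021).

\bibitem{Te}
\textsc{H.~Terao},
Multiderivations of Coxeter arrangements,
\textit{Invent.\ Math.} {\bf 148} (2002).

\bibitem{Y1}
\textsc{M.~Yoshinaga},
The primitive derivation and freeness of multi-Coxeter arrangements,
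\textit{Proc.\ Japan Acad.\ Ser.\ A} {\bf 78} (2002).

\bibitem{Y2}
\textsc{M.~Yoshinaga},
Characterization of a free arrangement and conjecture of Edelman and Reiner,
\textit{Invent.\ Math.} {\bf 157} (2004).

\bibitem{Y3}
\textsc{M.~Yoshinaga},
Freeness of hyperplane arrangements and related topics,
\textit{Ann.\ Fac.\ Sci.\ Toulouse Math.} {\bf 23} (2014).

\bibitem{Y4}
\textsc{M.~Yoshinaga},
Worpitzky partitions for root systems and characteristic quasi-polynomials,
\textit{Tohoku Math.\ J.} {\bf 70} (2018).

\end{thebibliography}
\end{document}
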